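\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem*{condition}{Condition $(*)$}

\numberwithin{equation}{section}
\setenumerate{label=(\arabic*),font=\normalfont}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

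\title{Extremal rays and lifting of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kanemitsu classified the Fano $n$-folds of Picard number greater than $n-6$ all of whose iterated elementary contractions are rational homogeneous fibrations.
Apart from rational homogeneous manifolds, only products of projective lines with the projectivized Ottaviani bundle occur.
We give a short proof of this theorem.
It uses no classification of Fano bundles or of manifolds with two projective bundle structures, and it does not use the characterization of complete flag manifolds by their $\bP^1$-fibrations.
\end{abstract}

\maketitle

\section*{Introduction}

The contractions of a rational homogeneous manifold $G/P$ are the projections $G/P\to G/P'$, so their fibers and their targets are again rational homogeneous.
Thus $G/P$ is a Fano manifold $X$ with the following property.

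\begin{condition}
Whenever $X'$ is obtained from $X$ by a finite, possibly empty, sequence of elementary contractions, all elementary contractions of $X'$ are smooth and have rational homogeneous fibers.
\end{condition}

Kanemitsu \cite{Kan19} introduced this condition in connection with the conjecture of Campana and Peternell \cite{CP91} that Fano manifolds with nef tangent bundle are homogeneous.
He observed that the condition does not imply homogeneity.
An \emph{Ottaviani bundle} is a stable vector bundle $\sE$ of rank three on the quadric $\bQ^5$ with Chern classes $(2,2,2)$.
In terms of the hyperplane class $H$, this means
\[
c(\sE)=1+2H+2H^2+H^3 .
\]
Such a bundle exists and is unique up to automorphisms of $\bQ^5$ \cite[Section~3]{Ott88}.
The $7$-fold $X_0=\bP(\sE)$ satisfies Condition~$(*)$, although its tangent bundle is not nef \cite[Section~2]{Kan19}.

Our aim is to give a simple proof of the main theorem of \cite{Kan19}.

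\begin{theorem}[Kanemitsu]\label{thm:main}
If a Fano $n$-fold $X$ satisfies Condition~$(*)$ and $\rho_X>n-6$, then one of the following holds:
\begin{enumerate}
\item $X$ is rational homogeneous;
\item $X\simeq(\bP^1)^{n-7}\times X_0$.
\end{enumerate}
\end{theorem}

The original proof identifies the homogeneous manifolds one by one.
It relies on the characterization of complete flag manifolds in \cite{OSWW17}, on classifications of Fano bundles of rank two such as \cite{SW90,APW94,MOS14}, and on the results of \cite{Sat85,OW02} about two projective bundle structures.
For $\rho_X>n-5$ it adapts the proofs of the Campana--Peternell conjecture in that range, among them \cite{CP93,Wat14,Kan16}.
The Chern classes of $\sE$ are found by computing a resultant.

None of these is needed here, mainly because most of the homogeneous manifolds do not have to be identified.
Suppose that $X$ is not a product and has a smooth $\bP^1$-fibration onto a manifold of positive dimension.
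Then one can choose this fibration so that its relative tangent bundle has neither $H^0$ nor $H^1$ on the fibers of a second contraction.
Consequently all vector fields on the base lift to $X$, and homogeneity passes from the base to $X$ (Proposition~\ref{prop:lift}).
This step requires no bound on the dimension, and it also gives the following.

\begin{corollary}\label{cor:two}
A Fano manifold of Picard number two which satisfies Condition~$(*)$ and has a smooth $\bP^1$-fibration is rational homogeneous.
\end{corollary}

If there is no $\bP^1$-fibration, the inequality $\rho_X>n-6$ leaves only a few possibilities for the dimensions of the fibers.
Short computations of intersection numbers settle them.

Several ideas below come from earlier work.
The statements in Lemma~\ref{lem:basic} are essentially known \cite{MOSW15,Kan19}, and our graph extends the underlying graph of the Dynkin diagram of \cite{MOSW15}.
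The systematic use of relative anticanonical divisors, the \'etaleness argument in Proposition~\ref{prop:e0}, and the recognition of $X_0$ through Chern classes and stability follow \cite{Kan16,Kan19}.
Proposition~\ref{prop:refl} is a rank two version of the reflection argument in \cite[Section~2]{OSWW17}, where cohomology is also computed along $\bP^1$-fibrations.
Factoring Chern polynomials by roots of unity is familiar from the theory of uniform bundles \cite{EHS80}; see also \cite{MOS14}.
The arguments we take from these papers are given in full.

Two later works are closely related.
Occhetta, Romano and Sol\'a Conde \cite{ORS20} prove the homogeneity of manifolds of Picard number two with two mutually uniform projective bundle structures.
A recent preprint of Jiang and Li \cite{JL26} announces the homogeneity of all convex rationally connected manifolds, and hence the Campana--Peternell conjecture.
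Its induction on the Picard number also lifts a transitive action when a fiber of the contraction of two rays is indecomposable.
Neither uniformity nor convexity follows from Condition~$(*)$, as $X_0$ shows, and we do not use these results.

The paper is organized as follows.
Sect.~\ref{sec:pre} collects general facts on contractions.
Sect.~\ref{sec:two} treats Picard number two.
In Sect.~\ref{sec:lift} we prove a product criterion and the lifting statement.
Sect.~\ref{sec:proof} contains the induction which proves Theorem~\ref{thm:main}.

\begin{convention}\label{conv}
All varieties are complex, and $\bP(\sE)$ is the space of one-dimensional quotients of $\sE$.
We use the cone and contraction theorems freely, together with the following standard facts.
\begin{enumerate}
\item A Fano manifold $X$ is simply connected and $\Pic X=H^2(X,\bZ)$.
The target of a smooth contraction of $X$ is Fano \cite[Corollary~2.9]{KMM92}.
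\item A nonconstant morphism from a projective manifold of Picard number one to a projective variety is finite.
\item A rational homogeneous manifold $F$ has a decomposition into affine cells, $\Aut^0(F)$ is semisimple, and $H^1(F,T_F)=0$ \cite{Bot57}.
\item If moreover $\rho_F=1$, we write $H_F$ for the ample generator of $\Pic F$ and $-K_F=r_FH_F$.
Then $F$ contains a \emph{line}, that is, a curve of $H_F$-degree one.
We have $r_F\le\dim F+1$, with equality only for projective space.
\item In dimension at most five, such an $F$ is $\bP^m$, a quadric $\bQ^m$ with $m\geq3$ and $r_F=m$, or the $5$-fold $K(G_2)$ with $r_F=3$.
Except for $\bQ^4$, its rational cohomology is generated by $H_F$.
The intersection form on $H^4(\bQ^4,\bR)$ is positive definite, and the planes in $\bQ^4$ are parametrized by two copies of $\bP^3$.
\end{enumerate}
\end{convention}

\section{Preliminaries: contractions and Segre classes}\label{sec:pre}

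From now on $X$ is a Fano $n$-fold satisfying Condition~$(*)$.
Let $R_i$ $(i\in I)$ be its extremal rays and $f_i\colon X\to X_i$ their contractions.
Let $d_i$ be the relative dimension of $f_i$, and put $\kappa_i=-K_{X/X_i}$.
Any contraction of $X$ is a composite of elementary ones.
It is therefore smooth, and its target is a Fano manifold satisfying Condition~$(*)$.
If $\rho_X=1$, the condition says that $X$ is rational homogeneous.

\subsection{The cone of curves}

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}
\item For a fiber $F$ of $f_i$, the sequence $0\to\Pic X_i\to\Pic X\to\Pic F\to0$ is exact. In particular $\rho_F=1$.
\item Every effective divisor on $X$ is nef.
\item The cone $\NE(X)$ is simplicial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The integral cohomology of $F$ is free and lies in even degrees.
If the same holds for $X_i$, then the Serre spectral sequence of $f_i$ degenerates and it holds for $X$.
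By induction on $\rho_X$ the spectral sequence always degenerates, and its part of degree two is the required sequence.

(2) Each extremal ray contains a curve through any given point, in particular through a point outside the divisor.

(3) Choose linearly independent extremal rays $R_1,\dots,R_\rho$, where $\rho=\rho_X$, and fix $k\le\rho$.
In this proof $i$ ranges over $\{1,\dots,\rho\}\setminus\{k\}$.
Call two points equivalent if they are joined by a chain of fibers of the $f_i$.
The operations $W\mapsto f_i^{-1}(f_i(W))$ preserve irreducible closed sets, so finitely many of them lead from a point to its whole equivalence class.
They also preserve the property that all curves in $W$ have numerical classes in the span of the $R_i$.
Indeed, the image under $f_i$ of a curve in $f_i^{-1}(f_i(W))$ is a point or the image of a curve in $W$.
Hence $X$ is not a single equivalence class.

By the quotient theorem of Campana and Koll\'ar--Miyaoka--Mori \cite[Theorem~IV.4.16]{Kol96}, there is a proper surjection $U\to T$ from a dense open subset of $X$ whose fibers are equivalence classes.
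Here $\dim T>0$.
Taking the closure of the preimage of a divisor on $T$, we find an effective divisor $D_k\ne0$ disjoint from some equivalence class.
Thus $D_k\cdot R_i=0$ for all $i$.
By (2), $D_k$ is nef and $D_k\cdot R_k>0$.
Intersecting with $D_1,\dots,D_\rho$ shows that $\NE(X)=R_1+\dots+R_\rho$.
\end{proof}

\begin{notation}\label{not:faces}
Let $\ell_i$ be the class of a line in a fiber of $f_i$.
For $J\subset I$, let $X\to X_J$ be the contraction of the face $\sum_{j\in J}R_j$, and let $d_J$ be its relative dimension.
The extremal rays of $X_J$ are the images of the $R_k$ with $k\notin J$.
For $i\neq j$ we abbreviate $\{i,j\}$ to $ij$ and set
\[
e_{ij}=d_{ij}-d_i-d_j .
\]
\end{notation}

If $j\in J$ and $k\notin J$, a fiber of $X_j\to X_{jk}$ maps finitely into a fiber of $X_J\to X_{J\cup\{k\}}$. Hence
\begin{equation}\label{eq:dim}
d_{J\cup\{k\}}\ge d_J+d_k+e_{jk}.
\end{equation}

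A fiber $M$ of $X\to X_{ij}$ is Fano by adjunction.
The fibers and the images of $f_i|_M$ and $f_j|_M$ are rational homogeneous of Picard number one.
So $\rho_M=2$, these two maps are the elementary contractions of $M$, and $M$ satisfies Condition~$(*)$.

\subsection{Two identities}

\begin{lemma}\label{lem:kappa}
We have $f_{i*}(\kappa_i^{d_i+1})=0$ in rational cohomology.
\end{lemma}

\begin{proof}
Every fiber $F$ satisfies $H^1(F,T_F)=0$, so $f_i$ is an analytically locally trivial bundle with structure group $\Aut(F)$.
For $m>0$, the line bundle $\det f_{i*}\cO(m\kappa_i)$ is associated with the character $\det H^0(F,-mK_F)$ of this group.
The character has finite order because $\Aut^0(F)$ is semisimple.
Hence $c_1(f_{i*}\cO(m\kappa_i))=0$.
By Kodaira vanishing and Grothendieck--Riemann--Roch, this class is a polynomial in $m$ in which $m^{d_i+1}$ has coefficient $f_{i*}(\kappa_i^{d_i+1})/(d_i+1)!$.
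\end{proof}

Now let $f\colon X\to B$ be a smooth $\bP^2$-fibration, and let $\eta$ be a rational divisor class of degree one on the lines in its fibers.
Put $s_k=f_*(\eta^{2+k})$.
By Leray--Hirsch there is a relation $\eta^3-c_1\eta^2+c_2\eta-c_3=0$ with rational classes $c_k$ from $B$.
If $\eta$ is integral, the $c_k$ are the Chern classes of $f_*\cO(\eta)$.
Multiplying the relation by powers of $\eta$ and pushing forward gives
\begin{equation}\label{eq:cs}
(1-c_1+c_2-c_3)(1+s_1+s_2+\cdots)=1 .
\end{equation}
In particular $(1+s_1+s_2+\cdots)^{-1}$ has no term of codimension four. Therefore
\begin{equation}\label{eq:c4}
s_1^4-3s_1^2s_2+s_2^2=0\qquad\text{if }s_3=s_4=0 .
\end{equation}

\section{The case $\rho_X=2$}\label{sec:two}

\subsection{Intersection numbers}

\begin{notation}\label{not:two}
In this section $\rho_X=2$, and the elementary contractions are
\[
\xymatrix@R=12pt{
  & X \ar[ld]_{\pi} \ar[rd]^{p} & \\
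Y & & Z .
}
\]
Let $F$ and $G$ be fibers of $\pi$ and $p$, with lines $\ell_F$ and $\ell_G$.
Put $a=\dim F$, $b=\dim G$ and $e=n-a-b$.
Then $\dim Y=b+e$ and $\dim Z=a+e$, and $e\ge0$ because $(\pi,p)$ is finite.
Let $\kappa_\pi$ and $\kappa_p$ be the relative anticanonical classes, and set
\[
x=\pi^*H_Y,\quad y=p^*H_Z,\quad u=-\kappa_\pi\cdot\ell_G,\quad v=-\kappa_p\cdot\ell_F,\quad N_k=x^{b+e-k}y^{a+k}.
\]
Note that $u$ and $v$ are integers, and that $N_0>0$ and $N_e>0$.
\end{notation}

By Lemma~\ref{lem:basic}~(1), both $y\cdot\ell_F$ and $x\cdot\ell_G$ equal the index $\mu$ of $\bZ x+\bZ y$ in $\Pic X$.
Since $-K_X=\kappa_\pi+r_Yx=\kappa_p+r_Zy$, we have
\begin{equation}\label{eq:uv}
u=\mu r_Y-r_G,\qquad v=\mu r_Z-r_F .
\end{equation}
Comparing degrees on $\ell_F$ and $\ell_G$, we also have
\begin{equation}\label{eq:xy}
r_F\,y=\mu\kappa_\pi+ux,\qquad r_G\,x=\mu\kappa_p+vy .
\end{equation}
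Substitute the first formula of \eqref{eq:xy} in $N_0$ and $N_1$.
We have $x^{b+e+1}=0$, and $x^{b+e-1}\kappa_\pi^{a+1}=0$ by Lemma~\ref{lem:kappa}, so only the term $x^{b+e}\kappa_\pi^a$ survives in each.
This and the symmetric computation give
\begin{equation}\label{eq:N}
\frac{N_1}{N_0}=\frac{a+1}{r_F}\,u,\qquad \frac{N_{e-1}}{N_e}=\frac{b+1}{r_G}\,v .
\end{equation}

\begin{proposition}\label{prop:e0}
If $e=0$, then $u=v=0$ and $(\pi,p)\colon X\to Y\times Z$ is an isomorphism.
If $e>0$, then $u>0$ and $v>0$.
\end{proposition}

\begin{proof}
If $e=0$, then $y^{a+1}=0$, so $u=0$ by \eqref{eq:N}; likewise $v=0$.
For every fiber $G$, the ramification divisor of the finite surjection $G\to Y$ has class $-\kappa_\pi|_G=0$.
So $G\to Y$ is \'etale, hence an isomorphism.
Thus $(\pi,p)$ is bijective, and is an isomorphism.

If $e>0$, there are two fibers of $\pi$ with different images in $Z$.
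Join the corresponding points of $Y$ by an irreducible curve $C$.
Then $p(\pi^{-1}(C))$ has dimension $a+1$, so $y^{a+1}\cdot\pi^{-1}(C)>0$.
As $\rho_Y=1$, this means $N_1>0$.
Hence $u>0$, and likewise $v>0$.
\end{proof}

\begin{proposition}\label{prop:refl}
If $a=b=1$ and $e>0$, then $u=1$ or $v=1$.
\end{proposition}

\begin{proof}
By Leray--Hirsch and Lemma~\ref{lem:kappa}, $\kappa_\pi^2$ is pulled back from $Y$.
So $\kappa_\pi^kx^{n-k}=0$ for even $k$.
Hence the reflection $\sigma$ of $N^1(X)_\bR$ with $\sigma(x)=x$ and $\sigma(\kappa_\pi)=-\kappa_\pi$ changes the sign of the form $D\mapsto D^n$.
The same holds for the reflection $\sigma'$ attached to $p$.
Therefore $\tau=\sigma\sigma'$ permutes the finitely many one-dimensional subspaces on which this form vanishes, and $\bR y$ is one of them.

By \eqref{eq:xy}, $\sigma(y)=ux-y$ and $\sigma'(x)=vy-x$.
So $\tau$ has determinant $1$ and trace $uv-2$.
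If $uv\ge4$, its eigenvalues are real and positive, and an eigenvector of a positive power of $\tau$ is an eigenvector of $\tau$.
But $\tau(y)=ux-y\notin\bR y$.
Hence $uv\le3$.
\end{proof}

\begin{proposition}\label{prop:e1}
If $e=1$ and $n\le7$, then $a=b$, $u=v=1$, and $(\pi,p)$ identifies $X$ with the point-hyperplane incidence divisor in $\bP^{a+1}\times\bP^{a+1}$.
In particular $X$ is rational homogeneous.
\end{proposition}

\begin{proof}
The left-hand sides in \eqref{eq:N} are inverse to each other, while the four numbers $u$, $v$, $(a+1)/r_F$ and $(b+1)/r_G$ are at least one.
So all four equal one, $F$ and $G$ are projective spaces, and $N_0=N_1$.
By \eqref{eq:uv}, $\mu r_Y=b+2$ and $\mu r_Z=a+2$.

We may assume $a\le b$.
Then $\dim Z=a+1\le4$, so $r_Z\ge a+1$, which forces $\mu=1$.
Thus $Y\simeq\bP^{b+1}$, $Z\simeq\bP^{a+1}$ and $N_0=N_1=1$.
The finite map $(\pi,p)$ is therefore birational onto a divisor of bidegree $(1,1)$.
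This divisor contains no fiber of either projection of $Y\times Z$, so its bilinear form is a perfect pairing.
Hence $a=b$, the divisor is smooth, and $X$ is isomorphic to it.
\end{proof}

\subsection{The Ottaviani bundle}

\begin{proposition}\label{prop:ott}
If $a,b,e\ge2$ and $n\le7$, then $Y\simeq Z\simeq\bQ^5$, and both $\pi$ and $p$ are projectivizations of Ottaviani bundles.
\end{proposition}

\begin{proof}
We may assume $a\le b$.
Then $a=2$, and either $e=2$ and $b\le3$, or $e=3$ and $b=2$.
Write $H=H_Y$, and define $s_k$ and $c_k$ as in \eqref{eq:cs}, using $\pi$ and $\eta=y/\mu$.
Then $s_k=0$ for $k>e$, and
\[
N_k=\mu^{2+k}s_kH^{b+e-k}.
\]
In particular $s_1$ is a positive multiple of $H$.
When $b=2$, formulas \eqref{eq:uv} and \eqref{eq:N} read
\begin{equation}\label{eq:b2}
u=\mu r_Y-3=N_1/N_0,\qquad v=\mu r_Z-3=N_{e-1}/N_e .
\end{equation}

\emph{Step 1: the case $e=2$ does not occur.}
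If $Y\not\simeq\bQ^4$, then $s_2=ts_1^2$ for a rational number $t$.
As $\dim Y\geq 4$, \eqref{eq:c4} gives $t^2-3t+1=0$, which is impossible.
So $Y\simeq\bQ^4$ and $b=2$, and by symmetry $Z\simeq\bQ^4$.
Since $s_2^2\ge0$, we deduce from \eqref{eq:b2} and \eqref{eq:c4} that
\[
(4\mu-3)^2=uv=\frac{N_1^2}{N_0N_2}=\frac{s_1^4}{s_1^2s_2}\le3 .
\]
Hence $\mu=1$, and $p$ embeds each fiber of $\pi$ as a plane in $Z$.
The resulting morphism from $Y$ to the family $\bP^3$ of planes is constant, because $\dim Y=4$.
This contradicts the surjectivity of $p$.

\emph{Step 2: the Chern classes.}
Now $e=3$ and $\dim Y=\dim Z=5$.
Write $s_k=\alpha_kH^k$; here $\alpha_3\neq0$ since $N_3>0$.
By \eqref{eq:cs}, the product of $1+\alpha_1t+\alpha_2t^2+\alpha_3t^3$ with a polynomial of degree at most three is congruent to $1$ modulo $t^6$.
So this product is $1-\lambda^6t^6$ for some $\lambda\in\bC^*$, and
\[
1+\alpha_1t+\alpha_2t^2+\alpha_3t^3=(1+\lambda\zeta_1t)(1+\lambda\zeta_2t)(1+\lambda\zeta_3t)
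\]
with distinct sixth roots of unity $\zeta_1,\zeta_2,\zeta_3$.
Therefore
\[
uv=\frac{N_1N_2}{N_0N_3}=\frac{\alpha_1\alpha_2}{\alpha_3}=|\zeta_1+\zeta_2+\zeta_3|^2 .
\]
If two of the $\zeta_k$ are opposite, this number is $1$.
Otherwise the $\zeta_k$ are the three cube roots of unity up to signs, and it is $0$ or $4$.
Since $u,v>0$, we get $u\in\{1,2,4\}$, that is, $\mu r_Y\in\{4,5,7\}$.
But $r_Y\in\{3,5,6\}$.
So $\mu=1$, $Y\simeq\bQ^5$ and $u=2$; symmetrically $Z\simeq\bQ^5$ and $v=2$.

It follows that $(N_0,N_1,N_2,N_3)=(2,4,4,2)$ and $(\alpha_1,\alpha_2,\alpha_3)=(2,2,1)$.
We have $X=\bP(\sE)$ with $\sE=\pi_*\cO(y)$, and \eqref{eq:cs} gives $c(\sE)=1+2H+2H^2+H^3$.

\emph{Step 3: stability.}
The slope of $\sE$ is $2/3$.
If $\sE$ were not stable, there would be a nonzero map $\cO(H)\to\sE$ or $\sE\to\cO$.
In the first case $y-x$ is effective and negative on $\ell_G$, against Lemma~\ref{lem:basic}~(2).
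For the second case, note that $\sE$ is globally generated, because $|y|$ is base point free.
So some section of $\sE$ maps to a nonzero constant.
This section vanishes nowhere, against $c_3(\sE)\ne0$.
Thus $\sE$ is an Ottaviani bundle, and the same argument applies to $p$.
\end{proof}

\section{Products and $\bP^1$-fibrations}\label{sec:lift}

In this section $n$ and $\rho_X$ are arbitrary.

\begin{definition}
The \emph{graph} of $X$ has vertex set $I$, and two distinct vertices $i$, $j$ are \emph{adjacent} if $e_{ij}>0$.
\end{definition}

Apply Proposition~\ref{prop:e0} to the fibers of $X\to X_{ij}$.
If $i$ and $j$ are adjacent, then $\kappa_i\cdot\ell_j<0$.
If they are not, then $\kappa_i\cdot\ell_j=0$ and $X\simeq X_i\times_{X_{ij}}X_j$.

\subsection{A product criterion}

\begin{proposition}\label{prop:prod}
If $I=J\sqcup K$ and no edge joins $J$ to $K$, then $X\simeq X_J\times X_K$.
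\end{proposition}

\begin{proof}
Let $j\in J$.
For $k\in K$, the map $f_k$ is a base change of $X_j\to X_{jk}$, so $\kappa_k=-f_j^*K_{X_j/X_{jk}}$.
Hence $K_{X_j/X_{jk}}$ is trivial on the rays indexed by $J\setminus\{j\}$, and the graph of $X_j$ has no edge from $J\setminus\{j\}$ to $K$.
The same holds with $J$ and $K$ exchanged.
By repetition, the graph of $X_S$ has no edge from $J\setminus S$ to $K\setminus S$, for any $S\subset I$.
So all the squares
\[
\xymatrix@R=14pt{
X_S\ar[r]\ar[d] & X_{S\cup\{j\}}\ar[d]\\
X_{S\cup\{k\}}\ar[r] & X_{S\cup\{j,k\}}
}
\]
with $j\in J\setminus S$ and $k\in K\setminus S$ are Cartesian.
After ordering $J$ and $K$, we paste such squares into a Cartesian rectangle with corners $X$, $X_J$, $X_K$ and the point $X_I$.
\end{proof}

\subsection{Lifting of vector fields}

\begin{definition}
An ordered pair $(i,j)$ of adjacent vertices is \emph{good} if $d_i=1$, and either $d_j\ge2$ or $\kappa_i\cdot\ell_j=-1$.
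\end{definition}

\begin{proposition}\label{prop:lift}\hfill
\begin{enumerate}
\item If $i$ and $j$ are adjacent and $d_i=1$, then $(i,j)$ or $(j,i)$ is good.
\item If $(i,j)$ is good and $X_i$ is rational homogeneous, then so is $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be a fiber of $X\to X_{ij}$.
Assertion (1) is trivial if $d_j\ge2$, and follows from Proposition~\ref{prop:refl} for $M$ if $d_j=1$.

We prove (2).
The relative tangent bundle of $f_i$ is $\cO(\kappa_i)$.
Its restriction to a fiber $G$ of $f_j$ is anti-ample, and is $\cO(-1)$ if $G\simeq\bP^1$.
Using Kodaira vanishing when $\dim G\geq2$, we get $H^0(G,\cO(\kappa_i))=H^1(G,\cO(\kappa_i))=0$.
The Leray spectral sequence of $f_j$ gives $H^1(X,\cO(\kappa_i))=0$.
By the exact sequence
\[
0\to\cO(\kappa_i)\to T_X\to f_i^*T_{X_i}\to0,
\]
every vector field on $X_i$ lifts to $X$.

Let $O\subset X$ be a closed orbit of the linear algebraic group $\Aut^0(X)$.
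All vector fields on $X$ are tangent to $O$, and $T_{X_i}$ is globally generated.
So $O\to X_i$ is smooth and surjective.
Suppose that $O\ne X$.
Then $O\to X_i$ is \'etale, hence an isomorphism.
Thus $D=O\cap M$ is a smooth divisor in $M$ isomorphic to $f_i(M)$; in particular $b_2(D)=1$.

As $\dim D=d_j+e_{ij}>d_j$, the map $f_j|_D$ is not constant.
It is therefore finite, and it maps onto $f_j(M)$ because $\dim f_j(M)\le\dim D$.
So $D$ meets every fiber of both contractions of $M$ and contains none of them.
Hence $D$ is positive on both extremal rays of $M$, and is ample.
Since $\dim M\ge3$, the Lefschetz hyperplane theorem gives $2=b_2(M)\le b_2(D)=1$, a contradiction.
Therefore $O=X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The targets of both elementary contractions are rational homogeneous.
Apply Proposition~\ref{prop:e0} if the two vertices are not adjacent, and Proposition~\ref{prop:lift} if they are.
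\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $\delta(X)=\dim X-\rho_X$, so that the hypothesis $\rho_X>n-6$ reads $\delta(X)\le5$.
This number is additive in products.
It does not increase under contractions, since each $f_i$ lowers the dimension; in particular $\delta(X)\geq0$.

We first bound the Picard number when there is no $\bP^1$-fibration.

\begin{proposition}\label{prop:noP1}
Suppose that $\delta(X)\le5$, that the graph of $X$ is connected, and that $d_i\ge2$ for all $i$.
Then $\rho_X\le2$.
\end{proposition}

\begin{proof}
Order the vertices so that each one after the first is adjacent to an earlier one.
Then \eqref{eq:dim} gives $\rho_X+5\ge n\ge2+3(\rho_X-1)$, so $\rho_X\le3$.

Suppose that $I=\{i,j,k\}$, with $j$ adjacent to $i$ and to $k$.
Equality holds above, so $n=8$, $d_i=d_j=d_k=2$ and $e_{ij}=e_{jk}=1$.
By Proposition~\ref{prop:e1}, the fibers of $X\to X_{ij}$ and of $X\to X_{jk}$ are incidence divisors in $\bP^3\times\bP^3$.
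Thus both elementary contractions of the $6$-fold $X_j$ have fiber $\bP^3$, and $X_j\simeq\bP^3\times\bP^3$ by Proposition~\ref{prop:e0}.
Let $h_1$ and $h_2$ be its hyperplane classes.

Let $\eta$ be the rational divisor class pulled back from $X_{ik}$ with $\eta\cdot\ell_j=1$, and put $s_m=f_{j*}(\eta^{2+m})$.
Since $\dim X_{ik}\le4$, we have $s_3=s_4=0$.
Over a fiber $\bP^3$ of either projection of $X_j$, the map $f_j$ is one projection of the incidence divisor, and $\eta$ is the hyperplane class of the other projection.
So on this $\bP^3$ the class $s_1$ restricts to the hyperplane class and $s_2$ to zero.
Hence $s_1=h_1+h_2$ and $s_2=th_1h_2$ with $t$ rational.
The coefficient of $h_1^2h_2^2$ in \eqref{eq:c4} gives $t^2-6t+6=0$, which has no rational root.
\end{proof}

Call a manifold \emph{exceptional} if it is isomorphic to $(\bP^1)^m\times W$, where $m\geq0$ and $W$ is a Fano manifold of Picard number two whose two elementary contractions are projectivizations of Ottaviani bundles.
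In particular $W\simeq X_0$, and an exceptional manifold has $\delta=5$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $n$ that $X$ is rational homogeneous or exceptional.
We may assume $\rho_X\ge2$.
The inductive hypothesis applies to every $X_J$ with $\emptyset\neq J\subsetneq I$.

\emph{Case 1: the graph is disconnected.}
By Proposition~\ref{prop:prod} and induction, $X\simeq X'\times X''$, where each factor is rational homogeneous or exceptional.
If both are homogeneous, so is $X$.
If $X'$ is exceptional, then $\delta(X'')=0$.
For every contraction of $X''$ the relative dimension then equals the relative Picard number, so the graph of $X''$ has no edges.
By repeated use of Proposition~\ref{prop:prod}, $X''$ is a product of projective lines, and $X$ is exceptional.

\emph{Case 2: the graph is connected and all $d_i\ge2$.}
By Proposition~\ref{prop:noP1}, $\rho_X=2$ and $n\le7$.
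Propositions~\ref{prop:e1} and~\ref{prop:ott} give the assertion.

\emph{Case 3: the graph is connected and some $d_i=1$.}
By Proposition~\ref{prop:lift}~(1) there is a good pair $(i,j)$.
Suppose that $X$ is not rational homogeneous.
By Proposition~\ref{prop:lift}~(2) and induction, $X_i\simeq(\bP^1)^m\times W$ is exceptional.
The elementary contraction $X_i\to X_{ij}$ has relative dimension $d_j+e_{ij}\ge2$, so it is induced by one of the two contractions of $W$.
Hence $X_{ij}\simeq(\bP^1)^m\times\bQ^5$ and $d_j=e_{ij}=1$.

By Proposition~\ref{prop:e1}, the fibers of $X\to X_{ij}$ are incidence divisors in $\bP^2\times\bP^2$, and the pair $(j,i)$ is good as well.
So the same description applies to $X_j\to X_{ij}$.
Fix a subvariety $Q\simeq\bQ^5$ of $X_{ij}$.
As $Q$ has no nonconstant map to $\bP^1$, it is of the form $\{\mathrm{pt}\}\times\bQ^5$ in both descriptions.
The restrictions of $X_i$ and $X_j$ over $Q$ are therefore $\bP(\sE)$ and $\bP(\sE')$ for Ottaviani bundles $\sE$ and $\sE'$.

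The restriction of $X$ over $Q$ is a divisor in $\bP(\sE)\times_Q\bP(\sE')$, given on each fiber by a perfect pairing.
It is thus defined by a section of $\sE\otimes\sE'(k)$, for some $k\in\bZ$, which induces an isomorphism $\sE^*\simeq\sE'(k)$.
Taking first Chern classes gives $-2=2+3k$, which is absurd.
Hence $X$ is rational homogeneous.
\end{proof}

\end{document}
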